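\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lie}{\mathfrak{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\Uh}{U_{\hbar}}
\newcommand{\ho}{\hat\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\oh}[1]{\pmod{\hbar^{#1}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\pr}{pr}

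\begin{document}
\title{The universal invariant and Milnor invariants in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meilhan and Suzuki proved that the first non-vanishing Milnor invariants of a string link give the leading term of a certain reduction of its universal $sl_2$ invariant.
We show that the same reduction, applied to the logarithm of the universal invariant, is given by Milnor invariants in every degree and for every string link.
The formula is explicit, and holds for the quantum group of any simple Lie algebra.
We determine how much of the Milnor invariants this reduction retains, and prove that it generates all concordance invariants which are polynomial in the coefficients of the universal invariant.
For the original reduction of Meilhan and Suzuki, we find the exact range of concordance invariance.
\end{abstract}

\maketitle

\section{Introduction}

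Quantum invariants of links are computed from a diagram by algebraic rules, and these rules say little about what is being measured in the link complement.
A natural first question is how much they know about the nilpotent quotients of the link group.
This paper answers that question, over $\Q$, for the universal quantum invariants of string links.

\emph{Milnor invariants} \cite{Mi} record the longitudes of a link in these nilpotent quotients.
For string links they are integers, and they are invariant under concordance \cite{HL,Ca}.
If those of length $\le m$ vanish, those of length $m+1$ form a linear combination $\mu_m(L)$ of tree Jacobi diagrams of degree $m$.
Habegger and Masbaum \cite{HM} identified $\mu_m(L)$ with the leading term of the tree part of the Kontsevich integral.

The \emph{universal invariant} $J(L)$ of an $l$-component string link $L$ lies in the $l$th completed tensor power of a quantized enveloping algebra $\Uh(\g)$ \cite{La,Oh,Ha}.
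A PBW basis turns it into a power series in $\hbar$ with coefficients in $S^{\otimes l}$, where $S$ is the symmetric algebra of $\g$.
Let $\pi^t$ be the projection which keeps, for each $k\ge1$, the part of degree $k+1$ of the coefficient of $\hbar^k$, and set $J^t=\pi^t\circ J$.
The main theorem of Meilhan and Suzuki \cite{MS} states that, for $\g=sl_2$ and for $L$ with vanishing Milnor invariants of length $\le m$,
\begin{equation}\label{eq:MS}
J^t(L)\equiv W(\mu_m(L)) \oh{m+1},
\end{equation}
where $W$ is the weight system of $\g$.

We remove the vanishing hypothesis, the truncation and the restriction to $sl_2$. To do so we consider
\[
\tau(L)=\pi^t(\log J(L)),
\]
where the logarithm is taken in the noncommutative algebra $\Uh(\g)^{\ho l}$. This series has the same leading term as $J^t(L)$.
Our formula for it has two ingredients.
The first is a series of trees $\M(L)$, independent of $\g$, which is an explicit rational expression in the Milnor invariants and begins with $\mu_m(L)$.
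The second is a change of variables $\Psi$, independent of $L$ and tangent to the identity, which is read off from the $R$-matrix.
For $sl_2$ it is given by products of triangular $2\times2$ matrices.

\begin{thm}[Theorem \ref{th:formula}]
For every string link $L$, we have
\[
\tau(L)=\Psi\big(W(\M(L))\big).
\]
In particular, the whole series $\tau(L)$ is a concordance invariant.
\end{thm}

This holds for all simple Lie algebras, and more generally for any ribbon quantization with a nondegenerate Casimir tensor. There is also a converse.

\begin{thm}[Theorem \ref{th:converse}]
Two string links have the same $\tau$ modulo $\hbar^{k+1}$ if and only if the logarithms of their longitudes agree up to degree $k$, modulo the Lie identities of $\g$.
\end{thm}

For instance, the universal $sl_N$ invariant determines all Milnor invariants of length $\le 2N$, with no assumption on the shorter ones.
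The next result says that no further concordance invariant can be extracted from $J$ by polynomial operations.

\begin{thm}[Theorem \ref{th:max}]
Let $\g$ be simple. A rational polynomial in the coefficients of $J$ is a concordance invariant if and only if it is a polynomial in the coefficients of $\tau$.
\end{thm}

Finally, the logarithm cannot be dispensed with. The reduction $J^t$ is a concordance invariant in one more degree than \eqref{eq:MS} shows, and no further.

\begin{thm}[Theorem \ref{th:range}]
Let $\g=sl_2$, and suppose that the first nonzero term of $J^t(L)$ is that of $\hbar^m$.
On the concordance class of $L$, the series $J^t$ is constant modulo $\hbar^{m+2}$ and takes infinitely many values modulo $\hbar^{m+3}$.
\end{thm}

Let us indicate what is borrowed from earlier work.
Besides \cite{MS}, the closest result is the global formula of \cite[\S12]{HM}, which computes all Milnor invariants from the Kontsevich integral.
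Passing from there to $J$ requires an associator and a Drinfeld twist. Neither appears in Theorem 1 or in its proof, and we use them only for Theorem 3.
The use of cables and of an auxiliary strand comes from \cite{HM,MS}.
Logarithms of Artin and Johnson representations with respect to an expansion were studied by Massuyeau \cite{Ma}, Kawazumi and Kuno \cite{KK}, and Kodani \cite{Ko}, and $\M(L)$ is an invariant of this kind.
On the algebraic side we work in Drinfeld's quantized formal series subalgebra \cite{Dr1,Ga}.
Enriquez and Halbout \cite{EH} proved that $\hbar\log R$ belongs to its tensor square, and Lemma \ref{lem:cluster} extends this to string links.
The classical limit of the braiding, and its relation with flat connections, go back to Weinstein and Xu \cite{WX}, Gavarini and Halbout \cite{GH}, and Kashaev and Reshetikhin \cite{KR}.

The paper is arranged as follows.
Sections 2, 3 and 4 set up Milnor invariants, the universal invariant and Jacobi diagrams, and Section 5 contains the precise statements.
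The formula is proved in Section 6, and the three results on its optimality in Section 7.
The proof of one combinatorial lemma is deferred to Section 8.

\section{Milnor invariants}

Fix $l\ge1$. String links have $l$ components unless stated otherwise. They are framed and oriented downwards, and concordances preserve framings.
In a product $L\cdot L'$, the factor $L'$ is on top.
We multiply loops in the same way, so that $\gamma\gamma'$ runs through $\gamma'$ first.

\subsection{Artin representation and longitudes}

Let $G_L$ be the fundamental group of the exterior of $L$. As base point we use a vertical segment to the left of $L$, called the \emph{margin}.
The meridian $\alpha_i$ lies in the bottom disk. It passes behind the strands $1,\dots,i-1$, winds positively around the $i$th strand, and returns the same way.
The longitude $\lambda_i$ passes behind the strands $1,\dots,i-1$ at the top, follows the parallel of the $i$th strand given by the framing, and returns behind the same strands at the bottom.
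The $i$th meridian of the top disk is then $\lambda_i^{-1}\alpha_i\lambda_i$.

The $\alpha_i$ generate the free fundamental group $\mathrm F_l$ of the punctured bottom disk.
By Stallings' theorem \cite{St}, the map $\mathrm F_l\to G_L$ induces isomorphisms on all lower central series quotients.
The Milnor invariants of length $\le k+1$ are the coefficients of degree $\le k$ in the Magnus expansions of the $\lambda_i$.
We write $SL_m(l)$ for the set of string links whose Milnor invariants of length $\le m$ vanish.

Let $\mathbb A=\Q\langle\langle z_1,\dots,z_l\rangle\rangle$, and let $\Lie=\prod_{k\ge1}\Lie_k\subset\mathbb A$ be the space of Lie series.
Define a homomorphism $\theta\colon \mathrm F_l\to\exp\Lie$ by
\begin{equation}\label{eq:theta}
\theta(\alpha_1\cdots\alpha_i)=\exp(z_1+\dots+z_i)\qquad(1\le i\le l).
\end{equation}
It extends uniquely to $G_L$, and we set $\Lambda_i(L)=\theta(\lambda_i)$.
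Since $\theta(\alpha_i)=1+z_i+\cdots$, the map $\theta$ is the Magnus expansion followed by an invertible substitution.
Hence the terms of degree $\le k$ of the $\Lambda_i(L)$ are equivalent to the Milnor invariants of length $\le k+1$.

The Artin automorphism $\phi_L$ of $\mathbb A$ sends $\theta(\alpha_i)$ to $\Lambda_i(L)^{-1}\theta(\alpha_i)\Lambda_i(L)$. It preserves $\Lie$, and we have
\begin{equation}\label{eq:cocycle}
\Lambda_i(L\cdot L')=\Lambda_i(L)\,\phi_L(\Lambda_i(L')).
\end{equation}

\subsection{Logarithmic longitudes}

Consider the operator $\mathsf T_i(u)=\Lambda_i(L)\phi_L(u)$ on $\mathbb A$.
Then $\mathsf T_i-\id$ raises the degree, and $\Lambda_i(L^n)=\mathsf T_i^n(1)$ by \eqref{eq:cocycle}.
So every coefficient of $\Lambda_i(L^n)$ is a polynomial in $n$. We define the \emph{logarithmic longitude}
\begin{equation}\label{eq:ell}
\ell_i(L)=\frac{d}{dn}\Big|_{n=0}\Lambda_i(L^n)=\sum_{j\ge1}\frac{(-1)^{j-1}}{j}(\mathsf T_i-\id)^j(1).
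\end{equation}
It is also the derivative at $0$ of $\log\Lambda_i(L^n)$, so it is a Lie series.
Its part $\ell_{i,k}$ of degree $k$ is a polynomial in the Milnor invariants of length $\le k+1$.
If $L\in SL_m(l)$, then $\mathsf T_i-\id$ raises the degree by at least $m$, and therefore
\begin{equation}\label{eq:2m}
\ell_i(L)=\Lambda_i(L)-1+(\text{terms of degree}\ge 2m).
\end{equation}
It is convenient to set $\lambda_{l+1}=1$ and $\ell_{l+1}=0$.

\section{The universal invariant}

\subsection{Quantized enveloping algebras}

Let $\g$ be a finite dimensional Lie algebra over $\Q$.
Let $\Uh$ be a topologically free ribbon Hopf algebra over $\Q[[\hbar]]$, with $\Uh/\hbar\Uh=U(\g)$ as Hopf algebras and $R\equiv1\pmod\hbar$.
Our conventions are
\[
R\Delta(x)R^{-1}=\Delta^{\mathrm{op}}(x),\qquad(\Delta\otimes\id)R=R_{13}R_{23},\qquad(\id\otimes\Delta)R=R_{13}R_{12}.
\]
The pivotal element $\kappa$ is group-like, so $\kappa\equiv1\pmod\hbar$.
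We have $R_{21}R\equiv1+\hbar c\oh2$, where $c\in\g\otimes\g$ is symmetric and invariant.
We assume that $c$ is nondegenerate, and denote by $\langle\ ,\ \rangle$ the inverse bilinear form on $\g$.

The Drinfeld--Jimbo algebra of any split simple Lie algebra satisfies these assumptions.
For $sl_2$ we use the presentation in \cite[\S3.1]{MS}. There $q=e^\hbar$, $K=q^{H/2}$, the form is the trace form, and
\[
\Delta E=E\otimes1+K\otimes E,\qquad\Delta F=F\otimes K^{-1}+1\otimes F,
\]
\begin{equation}\label{eq:R}
R=q^{H\otimes H/4}\sum_{n\ge0}q^{n(n-2)/2}\frac{(q-1)^n}{[n]_q!}F^n\otimes E^n .
\end{equation}

\subsection{Universal invariant of string links}

Choose a diagram in which both strands point downwards at every crossing.
A crossing of sign $\pm$ is labelled by $R^{\pm1}$, with the first tensorand on the lower strand.
Extrema oriented from left to right are labelled by $\kappa^{\pm1}$.
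The $i$th tensorand of $J(L)\in\Uh^{\ho l}$ is the product of the labels on the $i$th component, read against the orientation; see \cite{Oh,Ha} or \cite[\S3.2]{MS}.
We have $J(L\cdot L')=J(L)J(L')$.
Doubling a component applies $\Delta$ to its tensorand, and deleting it applies the counit $\ve$.

\subsection{Drinfeld's subalgebra and PBW bases}

The results of this subsection are standard \cite{Dr1,Ga}. We prove them in the form that we need, which allows $p$ additional tensorands called \emph{probes}.
Set $U_p=\Uh^{\ho p}\ho\Uh^{\ho l}$. The last $l$ tensorands are numbered $1,\dots,l$, and a single probe is numbered $0$.

Let $\Delta^{(n)}\colon\Uh\to\Uh^{\ho n}$ be the iterated coproduct, with $\Delta^{(0)}=\ve$, and let $\delta_n=(\id-\ve)^{\otimes n}\Delta^{(n)}$.
For $\bn=(n_1,\dots,n_l)$, let $\Delta^{\bn}$ and $\delta_{\bn}$ apply $\Delta^{(n_i)}$ and $\delta_{n_i}$ to the $i$th tensorand, leaving the probes unchanged. Set
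\[
U'_p=\{a\in U_p\mid \delta_{\bn}(a)\equiv0\ (\mathrm{mod}\ \hbar^{|\bn|})\text{ for all }\bn\}.
\]
An element $a$ is the sum of the $\delta_\bn(a)$ for $\bn\in\{0,1\}^l$, suitably placed.
Hence $a\in\hbar^jU'_p$ if and only if $\hbar^{|\bn|+j}$ divides $\delta_\bn(a)$ for all $\bn$.

\begin{lemma}\label{lem:algebra}
$U'_p$ is a closed subalgebra of $U_p$, and $[U'_0,U'_p]\subset\hbar U'_p$. Moreover $R_{i0},R_{0i}\in U'_1$.
\end{lemma}

\begin{proof}
Let $N=|\bn|$. For $a\in U'_p$, write $\Delta^\bn(a)=\sum_{I\subset\{1,\dots,N\}}a_I$, where $a_I$ lies in $\ker\ve$ at the positions in $I$ and equals $1$ at the other positions.
Then $\hbar^{|I|}$ divides $a_I$.
Since $\delta_\bn(ab)$ is the sum of the $a_Ib_{I'}$ with $I\cup I'=\{1,\dots,N\}$, the space $U'_p$ is a subalgebra, and it is clearly closed.
If $a\in U'_0$, then $[a_I,b_{I'}]=0$ for disjoint $I,I'$. The other pairs satisfy $|I|+|I'|>N$, which gives the second claim.
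Finally $(\delta_n\otimes\id)R=(R_{10}-1)\cdots(R_{n0}-1)$, and similarly for $(\id\otimes\delta_n)R$.
\end{proof}

Call $x\in\ker\ve$ \emph{adapted} if $\hbar^{n-1}$ divides $\delta_n(x)$ for all $n\geq1$.
By Lemma \ref{lem:algebra}, the element $\hbar^{-1}(\varphi\otimes\id)(R_{21}R-1)$ is adapted for any $\Q[[\hbar]]$-linear form $\varphi$ on $\Uh$.
As $c$ is nondegenerate, every element of $\g$ has an adapted lift.
We fix a basis $x_1,\dots,x_d$ of $\g$ and adapted lifts, denoted by the same letters.
For $sl_2$ we take $F,H,E$. These are adapted; for example $\delta_n(E)=(K-1)^{\otimes (n-1)}\otimes E$.

The tensor products $x^{\bm}$ of $l$ ordered monomials in the $x_a$ form a topological basis of $U_0$. We write $|\bm|$ for the degree of $x^\bm$.
This identifies $U_0$ with $S^{\otimes l}[[\hbar]]$, where $S=S(\g)$, and for $sl_2$ it is the identification used in \cite{MS}.

\begin{lemma}\label{lem:PBW}
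$U'_p$ consists of the series $\sum_\bm u_\bm\otimes\hbar^{|\bm|}x^\bm$ with $u_\bm\in\Uh^{\ho p}$.
\end{lemma}

\begin{proof}
These series belong to $U'_p$ by Lemma \ref{lem:algebra}.
Conversely, expand $a\in U'_p$ in the monomial basis, and subtract all terms $u\otimes\hbar^jx^\bm$ with $j\ge|\bm|$.
Suppose that the remainder $a'$ is not zero. Take the least $j$ occurring in $a'$ and, for this $j$, a monomial of maximal degree $N>j$.
Let $\bn$ list the degrees of its $l$ tensorands.
In $U(\g)$, the map $\delta_n$ kills monomials of degree $<n$ and symmetrizes those of degree $n$.
Hence $\delta_\bn(a')$ is not divisible by $\hbar^{j+1}$, which contradicts $a'\in U'_p$.
\end{proof}

Write $\bar a$ for the class of $a$ in $\Oo_p=U'_p/\hbar U'_p$, and $\xi_{i,a}$ for the class of $\hbar x_a$ placed in the $i$th tensorand.
By the two lemmas,
\[
\Oo:=\Oo_0=\Q[[\xi_{i,a}]],\qquad \Oo_p=U(\g)^{\otimes p}[[\xi_{i,a}]],
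\]
and the $\xi_{i,a}$ are central.
The \emph{order} of a series is its lowest degree in these variables. If $a\in U'_p\cap\hbar^kU_p$, then $\bar a$ has order $\ge k$.

We regard $\Oo$ as the completion of $S^{\otimes l}$.
By erasing $\hbar$, we identify the target $\prod_{k\ge1}(S^{\otimes l})_{k+1}\hbar^k$ of $\pi^t$ with the space of series of order $\ge2$ in $\Oo$.
Then
\begin{equation}\label{eq:pit}
\pi^t(U'_0)=0,\qquad\pi^t(X)=\overline{\hbar X}\quad\text{for }X\in\hbar^{-1}U'_0\cap\hbar U_0 .
\end{equation}

\section{Diagrammatic approach}

\subsection{Trees and the total Milnor invariant}

Let $\mathcal C^t_k(l)$ be the $\Q$-vector space of tree Jacobi diagrams with $k+1$ leaves labelled in $\{1,\dots,l\}$, modulo the AS and IHX relations.
An element $u\in\Lie_k$ is a combination of rooted trees, and labelling the root by $i$ gives an element $t_i(u)\in\mathcal C^t_k(l)$.
We define the \emph{total Milnor invariant} by
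\begin{equation}\label{eq:M}
\M(L)=\sum_{k\ge1}\frac1{k+1}\sum_{i=1}^l t_i(\ell_{i,k}(L)).
\end{equation}

Summing over all choices of a root embeds $\mathcal C^t_k(l)$ in $\Lie_1\otimes\Lie_k$, and $z_i\otimes u\mapsto\frac1{k+1}t_i(u)$ is a left inverse of this embedding.
For $L\in SL_m(l)$, the Milnor map $\mu_m(L)$ is the element of $\mathcal C^t_m(l)$ whose image is $\sum_iz_i\otimes\Lambda_{i,m}$, where $\Lambda_{i,m}$ is the degree $m$ part of $\Lambda_i(L)$; see \cite[\S4.2]{MS}.
By \eqref{eq:2m}, we thus have $\M(L)=\mu_m(L)+(\text{terms of degree}>m)$.

\subsection{Weight system associated to $\g$}

Write $c=\sum_ax_a\otimes x^a$, and set $v_i=\sum_a\xi_{i,a}x^a\in\g\otimes\Oo$.
The weight system is given on trees by
\begin{equation}\label{eq:W}
W(t_i(u))=\langle v_i,u(v_1,\dots,v_l)\rangle\,\hbar^k\in(S^{\otimes l})_{k+1}\hbar^k\qquad(u\in\Lie_k).
\end{equation}
In \cite{MS}, loops are multiplied in the opposite order and trivalent vertices carry the opposite sign. These two changes cancel in $W\circ\mu_m$.

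Let $I_\g\subset\Lie$ be the kernel of $u\mapsto u(v_1,\dots,v_l)$. This is the graded ideal of \emph{Lie identities} of $\g$, and it is stable under substitution of Lie series for the $z_i$.
We set $\Lie_{\g,k}=\Lie/(I_\g+\Lie_{>k})$.

\subsection{Kontsevich integral}\label{sec:Z}

The following facts are used only in the proof of Theorem \ref{th:max}.
Let $\mathcal A$ be the graded Hopf algebra of Jacobi diagrams on $l$ intervals.
It is the enveloping algebra of its primitive part $\Pp$, which symmetrization identifies with the space of connected labelled diagrams \cite{BN}.
Write $p^t\in\Pp^t$ for the tree component of $p\in\Pp$.
The weight system $W_{\mathcal A}\colon\mathcal A\to U(\g)^{\otimes l}[[\hbar]]$ is an algebra map. On $\Pp^t$ it is the symmetrization of \eqref{eq:W}, up to the sign convention at trivalent vertices.
Let $Z$ be the framed Kontsevich integral, for a fixed parenthesization of the endpoints.

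\begin{itemize}
\item[(Z1)] $Z$ is multiplicative, and $p(L):=\log Z(L)$ lies in the completion of $\Pp$. For every $n$, the values of $Z$ span $\mathcal A$ modulo degree $>n$ \cite{BN,LM}.
\item[(Z2)] Every rational finite type concordance invariant of string links is a linear function of a truncation of the tree reduction of $Z$ \cite{HM}. In particular, it is a polynomial in the coefficients of $p^t(L)$.
\item[(Z3)] Let $\Uh$ be a Drinfeld--Jimbo algebra, and extend scalars to $\mathbb C$. There is a $\mathbb C[[\hbar]]$-algebra isomorphism $\Theta\colon U(\g)^{\otimes l}[[\hbar]]\to\Uh^{\ho l}$, equal to the identity modulo $\hbar$, such that $J=\Theta\circ W_{\mathcal A}\circ Z$.
This follows from Drinfeld's twist equivalence between $\Uh$ and the Knizhnik--Zamolodchikov quasi-Hopf algebra \cite{Dr2}, since a twist conjugates the invariant of a string link; see \cite[Chs. XIX, XX]{Kas} and \cite[Thm. 7 and \S10]{LM}.
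\end{itemize}

\section{Milnor invariants and the universal invariant}

\subsection{The change of variables $\Psi$}

For $0\le i\le l$, define elements of $U'_1$ by
\[
P_i=R_{10}R_{20}\cdots R_{i0},\qquad Q_i=R_{0i}\cdots R_{02}R_{01},
\]
with $P_0=Q_0=1$.
Applying $\Delta$ to the probe of $R_{i0}$ or $R_{0i}$ gives a product of two copies of this element, on two different probes, and these copies commute in $\Oo_2$.
So $\bar R_{i0}$ and $\bar R_{0i}$ are group-like, that is, they are exponentials of elements of $\g\otimes\Oo$ of positive order.
The same then holds for $\bar P_i$ and $\bar Q_i$, and we set
\[
g_i=\bar P_i\bar Q_i,\qquad\eta_i=\log g_i,\qquad\zeta_i=\eta_i-\eta_{i-1}\in\g\otimes\Oo.
\]
Since $P_iQ_i\equiv1+\hbar\sum_{j\le i}c_{0j}\oh2$, the difference $\zeta_i-v_i$ has order $\ge2$.
Hence there is a continuous algebra automorphism $\Psi$ of $\Oo$, tangent to the identity, defined by
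\[
\Psi(\xi_{i,a})=\langle\zeta_i,x_a\rangle,\qquad\text{that is,}\qquad\Psi(v_i)=\zeta_i.
\]
We denote by $\ev\colon\mathbb A\to\Oo_1$ the continuous algebra map sending $z_i$ to $\zeta_i$.

\subsection{Main results}

Recall that $\tau(L)=\pi^t(\log J(L))$.

\begin{theorem}\label{th:formula}
For every string link $L$, we have $\log J(L)\in\hbar^{-1}U'_0$ and
\[
\tau(L)=\Psi\big(W(\M(L))\big)=\sum_{k\ge1}\frac1{k+1}\sum_{i=1}^l\big\langle\zeta_i,\ell_{i,k}(\zeta_1,\dots,\zeta_l)\big\rangle .
\]
In particular, $\tau(L)$ modulo $\hbar^{k+1}$ depends only on the Milnor invariants of length $\le k+1$, and $\tau$ is a concordance invariant.
\end{theorem}

\begin{example}
For $sl_2$, let $f_i,h_i,e_i$ be the variables of $\Oo$, and let $k_i=\exp(h_i/4)$.
By \eqref{eq:R}, in the two-dimensional representation of the probe we have
\[
v_i=\begin{pmatrix}h_i/2&f_i\\e_i&-h_i/2\end{pmatrix},\quad
\bar R_{i0}=\begin{pmatrix}k_i&k_if_i\\0&k_i^{-1}\end{pmatrix},\quad
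\bar R_{0i}=\begin{pmatrix}k_i&0\\k_i^{-1}e_i&k_i^{-1}\end{pmatrix}.
\]
Let $A$ be the $0$-framed positive full twist on two strands, so that $J(A)=R_{21}R$.
Up to degree $2$, the series $\M(A)$ is a single chord. So modulo $\hbar^3$ the theorem gives
\[
\tau(A)\equiv\langle\zeta_1,\zeta_2\rangle\equiv\hbar\,\langle v_1,v_2\rangle+\tfrac{\hbar^2}2\big(f_1e_2(h_1-h_2)+h_1f_2e_2-f_1e_1h_2\big).
\]
This agrees with the Baker--Campbell--Hausdorff expansion of $\log(R_{21}R)$. The term in $\hbar^2$ is entirely due to $\Psi$.
\end{example}

Under the hypothesis of \cite{MS}, the formula is linear in the longitudes over a range twice as long as that of \eqref{eq:MS}.

\begin{corollary}\label{cor:MS}
For $L\in SL_m(l)$ and any $\g$ as above, the congruence \eqref{eq:MS} holds, and
\[
\tau(L)\equiv\Psi W\Big(\sum_{k=m}^{2m-1}\frac1{k+1}\sum_{i=1}^lt_i(\Lambda_{i,k})\Big)\oh{2m}.
\]
\end{corollary}

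\begin{proof}
The displayed congruence follows from \eqref{eq:2m}, and gives $\tau(L)\equiv W(\mu_m(L))$ modulo $\hbar^{m+1}$.
For any string link, Theorem \ref{th:formula} allows us to write
\begin{equation}\label{eq:TN}
\log J(L)=T+N,\qquad N\in U'_0\cap\hbar U_0,
\end{equation}
where $T$ is $\tau(L)$ regarded as an element of $U_0$. Suppose that $T\in\hbar^mU_0$, and expand $\exp(T+N)$.
The monomials without $T$ lie in $U'_0$, and those containing $T$ and another factor lie in $\hbar^{m+1}U_0$. Thus
\begin{equation}\label{eq:lead}
J(L)\in T+U'_0+\hbar^{m+1}U_0,
\end{equation}
and $J^t(L)\equiv\tau(L)\oh{m+1}$ by \eqref{eq:pit}.
\end{proof}

The next three theorems show in what sense Theorem \ref{th:formula} is optimal.

\begin{theorem}\label{th:converse}
Let $L,L'$ be string links and $k\ge1$. Then $\tau(L)\equiv\tau(L')\oh{k+1}$ if and only if $\log\Lambda_i(L)=\log\Lambda_i(L')$ in $\Lie_{\g,k}$ for all $i$.
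\end{theorem}

\begin{corollary}
Let $\g=sl_N$ and $k\le2N-1$, or let $\g=sl_2$ and $k\le4$. Then $\tau(L)\equiv\tau(L')\oh{k+1}$ if and only if $L$ and $L'$ have the same Milnor invariants of length $\le k+1$.
\end{corollary}

\begin{proof}
It suffices to see that $\g$ has no nonzero multilinear Lie identity of degree $\le k$.
In degree $\geq2$, the algebras $sl_N$ and $gl_N$ have the same identities.
The first $k\le2N-1$ matrices in the list $E_{11},E_{12},E_{22},E_{23},\dots,E_{NN}$ have a nonzero product in exactly one order, which settles the first case.
The second follows from the injectivity of the $sl_2$ weight system on trees with at most five leaves, all with distinct labels \cite{MS2}.
\end{proof}

\begin{theorem}\label{th:max}
Let $\Uh$ be the Drinfeld--Jimbo algebra of a split simple Lie algebra.
Let $f$ be a string link invariant which is a rational polynomial in the coefficients of $J$ modulo $\hbar^{n+1}$. The following are equivalent.
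\begin{enumerate}
\item[(i)] $f$ is a concordance invariant.
\item[(ii)] $f$ depends only on the Milnor invariants of length $\le n+1$.
\item[(iii)] $f$ is a polynomial in the coefficients of $\tau$ modulo $\hbar^{n+1}$.
\end{enumerate}
These invariants form a polynomial algebra on $\sum_{k=1}^n\dim W(\mathcal C^t_k(l))$ generators.
\end{theorem}

The theorem does not cover torsion invariants. For example, the Arf invariant of a component is a concordance invariant determined by $J$, but it is not a function of $\tau$.

\begin{theorem}\label{th:range}
Let $\g=sl_2$, and let $L$ be a string link such that the first nonzero term of $J^t(L)$ is that of $\hbar^m$.
\begin{enumerate}
\item[(i)] $J^t$ is constant modulo $\hbar^{m+2}$ on the concordance class of $L$. If $m\ge2$, then $J^t(L)\equiv\Psi(W(\M(L)))\oh{m+2}$.
\item[(ii)] $J^t$ takes infinitely many values modulo $\hbar^{m+3}$ on this class.
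\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{th:formula}: the formula}

The idea is to differentiate $\tau(L)$ by doubling a strand, and to recognize the derivative as a difference of logarithmic longitudes.

For $1\le i\le l$, let $\Delta_i^-,\Delta_i^+\colon U_p\to U_{p+1}$ apply $\Delta$ to the $i$th tensorand and regard the left, respectively right, copy as a new probe.
Let $\Delta^-_{l+1}$ be the inclusion $U_p\subset U_{p+1}$.
Up to the order of tensorands, $\delta_\bn(\Delta_i^\pm a-a)$ equals $\delta_{\bn'}(a)$, where $\bn'$ is obtained from $\bn$ by increasing $n_i$ by one.
Hence $\Delta_i^\pm a-a\in\hbar U'_{p+1}$ for $a\in U'_p$, and we may define
\[
\nabla_i\colon\Oo_p\to\Oo_{p+1},\qquad\nabla_i\bar a=\overline{\hbar^{-1}(\Delta_i^+a-\Delta_{i+1}^-a)}\qquad(1\le i\le l).
\]
The maps $\Delta_i^\pm$ are algebra maps, so $\nabla_i$ is a derivation. It lowers the order by at most one, and it acts on $\Oo_p$ through the factor $\Oo$.

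The theorem rests on two propositions.

\begin{proposition}\label{prop:g}
We have $\nabla_ig_j=0$ for $i\ne j$, and $\nabla_jg_j=\sum_a(\bar P_jx_a\bar Q_j)\otimes x^a$, where $x^a$ lies on the new probe.
\end{proposition}

\begin{proposition}\label{prop:grad}
For every string link $L$, we have $\log J(L)\in\hbar^{-1}U'_0$ and
\[
\nabla_i\tau(L)=\bar Q_i\,\ev(\ell_i-\ell_{i+1})\,\bar Q_i^{-1}\qquad(1\le i\le l).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:formula} assuming Propositions \ref{prop:g} and \ref{prop:grad}]
Conjugation by $\bar Q_i$ preserves $\g\otimes\Oo$ and the form $\langle\ ,\ \rangle$.
Choose a linear projection $\pr\colon U(\g)\to\g$, and define a continuous derivation of $\Oo$ by
\[
\E(f)=\sum_{i=1}^l\big\langle\bar Q_i\eta_i\bar Q_i^{-1},\ \pr(\nabla_if)\big\rangle .
\]
Extend it coefficientwise to $\Oo_1$. Proposition \ref{prop:g} gives
\[
\E(g_j)=\bar P_j(\bar Q_j\eta_j\bar Q_j^{-1})\bar Q_j=g_j\eta_j .
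\]
On the other hand $g_j^{-1}\E(g_j)=\frac{1-e^{-\ad\eta_j}}{\ad\eta_j}(\E\eta_j)$, and the operator on the right is invertible and fixes $\eta_j$.
So $\E\eta_j=\eta_j$, and hence $\E\zeta_j=\zeta_j$.
This means that $\Psi^{-1}\E\Psi$ is the Euler operator, which multiplies homogeneous polynomials by their degree.

By Proposition \ref{prop:grad}, and since $\eta_0=0$ and $\ell_{l+1}=0$,
\[
\E(\tau(L))=\sum_i\langle\eta_i,\ev(\ell_i-\ell_{i+1})\rangle=\sum_i\langle\zeta_i,\ev(\ell_i)\rangle=\Psi\Big(\sum_i\langle v_i,\ell_i(v_1,\dots,v_l)\rangle\Big).
\]
The part of degree $k+1$ of $\Psi^{-1}\tau(L)$ is therefore $\frac1{k+1}\sum_i\langle v_i,\ell_{i,k}(v_1,\dots,v_l)\rangle$.
By \eqref{eq:M} and \eqref{eq:W}, this is the required formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:g}]
Call the new probe $*$.
If $i>j$, both $\Delta_i^+$ and $\Delta_{i+1}^-$ leave $P_j$ and $Q_j$ unchanged.
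If $i<j$, both insert $R_{*0}$ between $R_{i0}$ and $R_{i+1,0}$ in $P_j$, and both insert $R_{0*}$ between $R_{0,i+1}$ and $R_{0i}$ in $Q_j$.
Finally,
\[
\Delta_j^+(P_jQ_j)-\Delta_{j+1}^-(P_jQ_j)=P_j(R_{*0}R_{0*}-1)Q_j,
\]
and the class of $\hbar^{-1}(R_{*0}R_{0*}-1)$ in $\Oo_2$ is $c_{0*}$.
\end{proof}

To prove Proposition \ref{prop:grad}, we need some terminology.
A \emph{word} on a finite set $C$ is an element of $\Uh^{\ho C}$ presented as follows.
Take finitely many \emph{letters}, each a copy of $R^{\pm1}$ or $\kappa^{\pm1}$. Assign each tensorand of each letter to an element of $C$, and multiply the tensorands assigned to the same element in a prescribed order.
The universal invariant of a diagram is a word on the set of its components.
For a word $w\in U_p$, set
\[
w^c=\big((\id-\ve)^{\otimes p}\otimes\id\big)(\log w).
\]
The following lemma is proved in Section 8.

\begin{lemma}\label{lem:cluster}
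For every word $w\in U_p$, we have $w^c\in\hbar^{p-1}U'_p$.
If $p=1$, the class of $w^c$ in $\Oo_1$ does not change when letters lying entirely on the probe are inserted or deleted.
\end{lemma}

Fix $L$, and set $X=\log J(L)$. The case $p=0$ gives $X\in\hbar^{-1}U'_0$.
By Lemma \ref{lem:algebra}, $\ad X$ preserves $U'_p$. It induces a derivation $D$ of $\Oo_p$, which acts through the factor $\Oo$.

For $Y\in U'_p\cap\hbar U_p$, consider $V_Y(s)=e^{s(X+Y)}e^{-sX}$. It satisfies
\[
V_Y'(s)=V_Y(s)\,e^{s\ad X}(Y),\qquad V_Y(0)=1.
\]
So the coefficient of $s^n$ in $V_Y(s)$ lies in $U'_p\cap\hbar^nU_p$.
Consequently $\overline{V_Y}(s)$ is defined, it is polynomial in $s$ in each degree, and it is the unique solution of
\begin{equation}\label{eq:ode}
\overline{V_Y}'(s)=\overline{V_Y}(s)\,e^{sD}(\bar Y),\qquad\overline{V_Y}(0)=1.
\end{equation}
In particular, it depends on $Y$ only through $\bar Y$.

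Given $\gamma\in G_L$, let $L\cup\gamma$ be $L$ together with a probe strand which descends along the margin, leaving it once to run through a representative of $\gamma$.

\begin{lemma}\label{lem:hol}
The element $J(L\cup\gamma)J(L)^{-1}$ lies in $U'_1$, and its class in $\Oo_1$ is $\ev(\theta(\gamma))$.
\end{lemma}

\begin{proof}
We have $\log J(L\cup\gamma)=X+Y_\gamma$, where $Y_\gamma=J(L\cup\gamma)^c\in U'_1$ by Lemma \ref{lem:cluster}.
So the element in question is $V_{Y_\gamma}(1)\in U'_1$. Denote its class by $\hol(\gamma)$.
Two choices of the framed probe for the same $\gamma$ differ by isotopies, self-crossing changes of the probe, and kinks.
By Lemma \ref{lem:cluster}, these do not affect $\bar Y_\gamma$. Hence $\hol$ is well defined on $G_L$.

We claim that $\hol$ is a homomorphism.
Draw $L\cup\gamma\gamma'$ so that the probe returns to the margin between $\gamma'$ and $\gamma$.
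Regard its lower and upper halves as two probes $0$ and $*$. This defines a word $w\in U_2$.
Multiplying the two probe tensorands of $w$ gives $J(L\cup\gamma\gamma')$, while applying $\ve$ to one of them gives $J(L\cup\gamma)$ or $J(L\cup\gamma')$. Hence
\[
\log w=X+(Y_\gamma)_0+(Y_{\gamma'})_*+w^c,\qquad w^c\in\hbar U'_2 .
\]
In $\Oo_2$, the copies of $\Oo_1$ belonging to the two probes commute.
So the product of the solutions of \eqref{eq:ode} for $(Y_\gamma)_0$ and for $(Y_{\gamma'})_*$ is the solution for their sum.
Thus the class of $wJ(L)^{-1}$ is $\hol(\gamma)_0\hol(\gamma')_*$, and multiplying the probe tensorands proves the claim.

The loop $\alpha_1\cdots\alpha_i$ is represented by a probe which, below $L$, passes to the right under the first $i$ strands and returns over them.
Hence $J(L\cup\alpha_1\cdots\alpha_i)=P_iQ_iJ(L)$, and
\[
\hol(\alpha_1\cdots\alpha_i)=g_i=\exp(\zeta_1+\dots+\zeta_i).
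\]
By \eqref{eq:theta}, the homomorphisms $\hol$ and $\ev\circ\,\theta$ agree on $\mathrm F_l$.
Both take values in the group of series with constant term $1$, so both are trivial modulo order $k$ on the $k$th term of the lower central series of $G_L$.
By Stallings' theorem they are equal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:grad}]
Represent $\lambda_i$ by a probe which passes under the first $i-1$ strands, runs along the left side of the $i$th strand, and returns. This gives
\begin{equation}\label{eq:left}
J(L\cup\lambda_i)=Q_{i-1}^{-1}\,\Delta_i^-(J(L))\,Q_{i-1}.
\end{equation}
The formula also holds for $i=l+1$, since a probe running to the right of $L$ can be pulled back to the margin underneath $L$.
For $i\le l$, the relations $Q_i=R_{0i}Q_{i-1}$ and $R\Delta(x)R^{-1}=\Delta^{\mathrm{op}}(x)$ turn it into
\begin{equation}\label{eq:right}
J(L\cup\lambda_i)=Q_i^{-1}\,\Delta_i^+(J(L))\,Q_i .
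\end{equation}
Write $\log J(L\cup\lambda_i)=X+Y_i$, so that $Y_{l+1}=0$.
Taking logarithms in \eqref{eq:right} for $i$ and in \eqref{eq:left} for $i+1$, we get
\[
Y_i-Y_{i+1}=Q_i^{-1}(\Delta_i^+X-\Delta_{i+1}^-X)Q_i .
\]
By \eqref{eq:pit} we have $\tau(L)=\overline{\hbar X}$. Therefore $\nabla_i\tau(L)=\bar Q_i(\bar Y_i-\bar Y_{i+1})\bar Q_i^{-1}$.

It remains to show that $\bar Y_i=\ev(\ell_i)$.
For an integer $n\ge0$, formula \eqref{eq:left} shows that $J(L\cup\lambda_i)^n$ is the invariant of $L^n$ together with its $i$th longitude.
Lemma \ref{lem:hol}, applied to $L^n$, gives
\[
\overline{V_{Y_i}}(n)=\ev(\Lambda_i(L^n)).
\]
In each degree, both sides are polynomials in $n$. Their derivatives at $0$ are $\bar Y_i$ and $\ev(\ell_i)$, by \eqref{eq:ode} and \eqref{eq:ell}.
\end{proof}

\section{Proofs of Theorems \ref{th:converse}, \ref{th:max} and \ref{th:range}: optimality}

\begin{proof}[Proof of Theorem \ref{th:converse}]
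We first show that $\tau(L)\equiv\tau(L')\oh{k+1}$ if and only if $\ell_i(L)=\ell_i(L')$ in $\Lie_{\g,k}$ for all $i$.
The `if' part follows from Theorem \ref{th:formula}.
Conversely, suppose that $\tau(L)-\tau(L')$ has order $\ge k+2$ in $\Oo$. Then its images under the $\nabla_i$ have order $\ge k+1$.
By Proposition \ref{prop:grad} and descending induction on $i$, so does $\ev(\ell_i(L)-\ell_i(L'))$.
Applying $\Psi^{-1}$, we see that $\ell_i(L)-\ell_i(L')\in I_\g+\Lie_{>k}$.

It remains to compare the $\ell_i$ with the $\log\Lambda_i$.
Suppose that $\log\Lambda_i(L)$ and $\log\Lambda_i(L')$ agree in $\Lie_{\g,j-1}$ for all $i$, which is no condition for $j=1$.
Their difference $d_i$ in $\Lie_{\g,j}$ then has degree $j$, so it is central.
Hence $\phi_L$ and $\phi_{L'}$ induce the same automorphism of $\Lie_{\g,j}$, and this automorphism fixes $d_i$.
By \eqref{eq:cocycle} and induction on $n$,
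\[
\log\Lambda_i(L^n)-\log\Lambda_i(L'^{\,n})=nd_i\quad\text{in }\Lie_{\g,j}.
\]
Differentiating at $n=0$ gives $\ell_i(L)-\ell_i(L')=d_i$ in $\Lie_{\g,j}$.
The theorem follows by induction on $j\le k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:max}]
Theorem \ref{th:formula} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) holds because Milnor invariants are concordance invariants.
For the rest we use the facts of Section \ref{sec:Z}.
We may work over $\mathbb C$, since a linear retraction $\mathbb C\to\Q$ turns a complex polynomial expression for $f$ into a rational one.

First, for every $r$ the truncations of the $p(L)$ are Zariski dense in $\Pp_{\le r}=\Pp/\Pp_{>r}$.
Indeed, the truncations of the $Z(L)$ form a submonoid of the unipotent group $\exp\Pp_{\le r}$. Its closure is a subgroup, of the form $\exp\mathfrak q$.
By (Z1), the Lie algebra $\mathfrak q$ generates $\mathcal A/\mathcal A_{>r}$ as an algebra.
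So $\mathfrak q$ surjects onto the abelianization of the nilpotent Lie algebra $\Pp_{\le r}$, and thus equals $\Pp_{\le r}$.

Now let $f$ satisfy (i). By (Z3) we have $f(L)=G(W_{\mathcal A}(p(L)))$, where $G$ is a polynomial function on $W_{\mathcal A}(\Pp)$ modulo $\hbar^{n+1}$.
Being a polynomial in finite type invariants, $f$ is of finite type.
By (Z2), we also have $f(L)=G'(p^t(L))$ for some polynomial $G'$.
By density, $G(W_{\mathcal A}(p))=G'(p^t)$ for all $p\in\Pp$. Replacing $p$ by $p^t$ does not change the right-hand side, so
\begin{equation}\label{eq:ft}
f(L)=G\big(W_{\mathcal A}(p^t(L))\big).
\end{equation}

The coefficients of $\tau(L)=\pi^t\Theta W_{\mathcal A}(p(L))$ are polynomials in those of $J(L)$, and they satisfy (i) by Theorem \ref{th:formula}.
The same argument therefore gives
\begin{equation}\label{eq:taut}
\tau(L)=\pi^t\Theta\big(W_{\mathcal A}(p^t(L))\big).
\end{equation}
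The linear map $\pi^t\Theta$ is injective on $W_{\mathcal A}(\Pp^t)$ modulo $\hbar^{n+1}$.
To see this, let $w$ be a nonzero element. Its lowest term is $\hbar^k$ times the symmetrization of some nonzero $w_k\in(S^{\otimes l})_{k+1}$.
Since $\Theta$ is the identity modulo $\hbar$, we get $\pi^t\Theta(w)\equiv w_k\hbar^k\oh{k+1}$.

So, modulo $\hbar^{n+1}$, each of $\tau(L)$ and $W_{\mathcal A}(p^t(L))$ is a linear function of the other. With \eqref{eq:ft}, this proves (iii).
By density, the values $W_{\mathcal A}(p^t(L))$ satisfy no polynomial relation inside $W_{\mathcal A}(\Pp^t)$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:range}]
By \eqref{eq:lead}, the series $J^t(L)$ and $\tau(L)$ have the same first nonzero term. Write $\log J(L)=T+N$ as in \eqref{eq:TN}, with $T\in\hbar^mU_0$.
We will use the fact that $\log J(L)$ modulo $\hbar^2$ is a linear function of the linking matrix \cite[Prop. 3.1]{MS}.

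(i) Suppose that $m\ge2$. The coefficient of $\hbar$ in $\tau(L)$ is $\frac12\sum_{i,j}m_{ij}\langle v_i,v_j\rangle$, where $(m_{ij})$ is the linking matrix.
So this matrix vanishes, and $T,N\in\hbar^2U_0$.
In $\exp(T+N)$, the monomials containing $T$ and another factor now lie in $\hbar^{m+2}U_0$. Hence $J^t(L)\equiv\tau(L)\oh{m+2}$.
If $m=1$, then $J^t(L)\equiv\tau(L)+\frac12\pi^t((\log J(L))^2)\oh3$, and modulo $\hbar^3$ the last term depends only on the linking matrix.
In both cases the same congruence holds for every string link concordant to $L$, and (i) follows from Theorem \ref{th:formula}.

(ii) Let $B$ be the trivial string link with a $0$-framed square knot tied in its first strand. It is slice, so $\tau(B)=0$ and $J(B)\in U'_0$.
Moreover $J(B)$ is a central element of the first tensorand, with counit $1$, and $J(B)\equiv1\oh2$.
By Lemma \ref{lem:PBW}, its coefficient of $\hbar^2$ is a central element of $U(sl_2)$ of degree $\le2$ without constant term.
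It is thus a multiple $a\Omega$ of the Casimir element $\Omega=\sum_b x_bx^b$.
We have $a\ne0$, because the Jones polynomial of the square knot is
\[
(q+q^3-q^4)(q^{-1}+q^{-3}-q^{-4})\equiv1-6\hbar^2\oh3 .
\]
For $n\geq0$, the element $J(B^n)-1$ lies in $U'_0$ and is congruent to $na\hbar^2\Omega$ modulo $\hbar^3$. With \eqref{eq:lead}, this gives
\[
J(L\cdot B^n)-J(L)\in na\hbar^2\,T\Omega+U'_0+\hbar^{m+3}U_0 .
\]
Let $\tau_m\ne0$ be the coefficient of $\hbar^m$ in $\tau(L)$. Applying $\pi^t$, we obtain
\[
J^t(L\cdot B^n)-J^t(L)\equiv na\,\tau_m\langle v_1,v_1\rangle\,\hbar^{m+2}\oh{m+3}.
\]
The right-hand sides are pairwise distinct, since $S^{\otimes l}$ is a domain. All the $L\cdot B^n$ are concordant to $L$.
\end{proof}

\section{Universal invariant and connected graphs}

We end with the proof of Lemma \ref{lem:cluster}. It uses the linked cluster argument of statistical mechanics: only connected graphs contribute to a logarithm.
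Call a letter of a word a \emph{loop} if all its tensorands are assigned to the same element of $C$.

\begin{lemma}\label{lem:graph}
Let $w$ be a word on a nonempty set $C$. Then $(\id-\ve)^{\otimes C}(\log w)$ is divisible by $\hbar^{|C|-1}$. Modulo $\hbar^{|C|}$, it does not change when loops are inserted or deleted.
\end{lemma}

\begin{proof}
Introduce a commuting variable $u_b$ for each letter $b$, and replace $b$ by $1+u_b(b-1)$.
This gives an element $w(u)$, which equals $w$ when all $u_b$ are $1$. Setting $u_b=0$ deletes the letter $b$.
Every letter is congruent to $1$ modulo $\hbar$, so
\[
\log w(u)=\sum_\nu X_\nu u^\nu,\qquad X_\nu\equiv0\oh{|\nu|}.
\]
Given $\nu$, consider the graph with vertex set $C$ whose edges are the letters $b$ with $\nu_b>0$.
The coefficient $X_\nu$ does not change if the variables of all other letters are set to $0$.

Suppose that the graph is disconnected. After this specialization, $w(u)$ is a tensor product $w_1\otimes w_2$ over a partition of $C$ into two nonempty sets.
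Its logarithm $\log w_1\otimes1+1\otimes\log w_2$ is killed by $(\id-\ve)^{\otimes C}$, and hence so is $X_\nu$.

Thus only connected graphs contribute. Such a graph has at least $|C|-1$ edges which are not loops.
So $|\nu|\ge|C|-1$, and $|\nu|\ge|C|$ if $\nu$ involves a loop.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cluster}]
By the formulas for $(\Delta\otimes\id)R$ and $(\id\otimes\Delta)R$, and since $\kappa$ is group-like, $\Delta^\bn(w)$ is a word on a set $C$ with $p+|\bn|$ elements.
As $\Delta^\bn$ is an algebra map,
\[
\delta_\bn(w^c)=(\id-\ve)^{\otimes C}\big(\log\Delta^\bn(w)\big).
\]
This is zero if $C$ is empty, and otherwise it is divisible by $\hbar^{p+|\bn|-1}$, by Lemma \ref{lem:graph}. Hence $w^c\in\hbar^{p-1}U'_p$.

Now let $p=1$. A letter of $w$ lying entirely on the probe gives a single loop of $\Delta^\bn(w)$.
Inserting or deleting it changes $\delta_\bn(w^c)$ by a multiple of $\hbar^{|\bn|+1}$, for every $\bn$. So it changes $w^c$ by an element of $\hbar U'_1$.
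\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology \textbf{34} (1995), 423--472.

\bibitem{Ca} A. J. Casson, \emph{Link cobordism and Milnor's invariant}, Bull. London Math. Soc. \textbf{7} (1975), 39--40.

\bibitem{Dr1} V. G. Drinfeld, \emph{Quantum groups}, Proc. ICM (Berkeley, 1986), Amer. Math. Soc., 1987, 798--820.

\bibitem{Dr2} V. G. Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. \textbf{1} (1990), 1419--1457.

\bibitem{EH} B. Enriquez, G. Halbout, \emph{A $\hbar$-adic valuation property of universal $R$-matrices}, arXiv:math/0204227.

\bibitem{Ga} F. Gavarini, \emph{The quantum duality principle}, Ann. Inst. Fourier \textbf{52} (2002), 809--834.

\bibitem{GH} F. Gavarini, G. Halbout, \emph{Braiding structures on formal Poisson groups and classical solutions of the QYBE}, arXiv:math/0210427.

\bibitem{HL} N. Habegger, X.-S. Lin, \emph{On link concordance and Milnor's $\bar\mu$ invariants}, Bull. London Math. Soc. \textbf{30} (1998), 419--428.

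\bibitem{HM} N. Habegger, G. Masbaum, \emph{The Kontsevich integral and Milnor's invariants}, Topology \textbf{39} (2000), 1253--1289.

\bibitem{Ha} K. Habiro, \emph{Bottom tangles and universal invariants}, Algebr. Geom. Topol. \textbf{6} (2006), 1113--1214.

\bibitem{KR} R. Kashaev, N. Reshetikhin, \emph{Invariants of tangles with flat connections in their complements}, Proc. Sympos. Pure Math. \textbf{73} (2005), 151--172.

\bibitem{Kas} C. Kassel, \emph{Quantum groups}, Graduate Texts in Mathematics \textbf{155}, Springer, 1995.

\bibitem{KK} N. Kawazumi, Y. Kuno, \emph{The logarithms of Dehn twists}, Quantum Topol. \textbf{5} (2014), 347--423.

\bibitem{Ko} H. Kodani, \emph{Group-like expansions and invariants of string links}, arXiv:1604.03213.

\bibitem{La} R. J. Lawrence, \emph{A universal link invariant using quantum groups}, in: Differential Geometric Methods in Theoretical Physics (Chester), World Scientific, 1989, 55--63.

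\bibitem{LM} T. T. Q. Le, J. Murakami, \emph{The universal Vassiliev--Kontsevich invariant for framed oriented links}, Compos. Math. \textbf{102} (1996), 41--64; arXiv:hep-th/9401016.

\bibitem{Ma} G. Massuyeau, \emph{Infinitesimal Morita homomorphisms and the tree-level of the LMO invariant}, arXiv:0809.4629.

\bibitem{MS} J.-B. Meilhan, S. Suzuki, \emph{The universal $sl_2$ invariant and Milnor invariants}, arXiv:1405.3062.

\bibitem{MS2} J.-B. Meilhan, S. Suzuki, \emph{Riordan trees and the homotopy $sl_2$ weight system}, J. Pure Appl. Algebra \textbf{221} (2017), 691--706.

\bibitem{Mi} J. Milnor, \emph{Isotopy of links}, in: Algebraic geometry and topology, Princeton Univ. Press, 1957, 280--306.

\bibitem{Oh} T. Ohtsuki, \emph{Colored ribbon Hopf algebras and universal invariants of framed links}, J. Knot Theory Ramifications \textbf{2} (1993), 211--232.

\bibitem{St} J. Stallings, \emph{Homology and central series of groups}, J. Algebra \textbf{2} (1965), 170--181.

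\bibitem{WX} A. Weinstein, P. Xu, \emph{Classical solutions of the quantum Yang--Baxter equation}, Comm. Math. Phys. \textbf{148} (1992), 309--343.

\end{thebibliography}
\end{document}
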